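\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{notation}{Notation}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\map}{\operatorname{map}}
\begin{document}

\title{Actions of Certain Simple Lie Groups on Euclidean Space and an Embedding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every quotient of $SU(n)$ by a central subgroup is shown to act smoothly and effectively on a Euclidean space whose dimension is polynomial in $n$. It follows that a compact connected simple group of diffeomorphisms of $\R^m$ need not be isomorphic to a subgroup of $O(m)$, and that the degree of its smallest faithful representation can grow exponentially in a power of $m$.
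\end{abstract}

\section{Introduction}

A basic problem on transformation groups is to compare a smooth effective action of a compact Lie group $H$ on $\R^m$ with the linear actions. In its weakest form the problem asks only whether $H$ is isomorphic to a subgroup of $O(m)$. If there is a fixed point, the tangent representation gives a positive answer. This covers tori and finite $p$-groups. For finite groups in low dimensions see \cite{GMZ}. Zimmermann \cite{Zi} constructed finite groups of homeomorphisms of spheres which have no faithful linear action in the same dimension, and raised the question for smooth actions.

We are concerned with connected groups. Every nonabelian one acts without fixed points on some Euclidean space \cite{CM} \cite{HH}. A maximal torus still has a fixed point, however, and its tangent representation there is faithful and invariant under the Weyl group. The resulting system of weights has been used to find linear models for large classes of actions \cite{Hs}; the weight systems of $SO(3)$ are studied in \cite{O2}. One might therefore expect a connected $H$ to embed in $O(m)$. We have not found this decided in the literature, and we show that it fails for simple groups.

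The mechanism is the following. The group $SU(2k)/\mu_k$, where $\mu_k$ denotes the scalar $k$-th roots of unity, has center of order two. An irreducible representation in which this center acts nontrivially has dimension at least $\binom{2k}{k}$. Classifying spaces are less restrictive. Tensor products of Sullivan's unstable Adams operations give vector bundles of rank at most $n^3$ over $BU(n)$ with any prescribed central character modulo $n$. Our main result, Theorem \ref{main}, converts a vector bundle over $BU(n)$ into an equivariant bundle with the same weights over a contractible manifold of dimension at most $10n^{14}$. The total spaces provide the counterexamples.

\begin{example}
For every $n\geq2$ and every divisor $k$ of $n$, the group $SU(n)/\mu_k$ acts smoothly and effectively on
\[
\R^m,\qquad m=11n^{14}.
\]
If $n=2k$ and $k\geq51$, this group is not isomorphic to a Lie subgroup of $O(m)$.
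\end{example}

We have made no effort to lower the exponent $14$. The actions extend continuously to $S^m$, but we do not obtain smooth actions on spheres or disks, nor polynomial actions on affine spaces.

The closest earlier work is that of Jackowski, McClure and Oliver \cite{JMO}, who constructed finite dimensional complexes with $p$-toral isotropy groups which are acyclic at one prime $p$, and of Jackowski and Oliver \cite{JO}, who related vector bundles over classifying spaces to representations of $p$-toral subgroups. We need a single complex which is acyclic at all primes, and a bundle on it of the given rank. The theorem of Dwyer, Zabrodsky and Notbohm provides such a complex of infinite dimension. We cut it down by the cell attaching methods of Wall \cite{Wa} and Oliver \cite{O1}, and pass to a manifold by a telescope, as in \cite{CF} and \cite{CM}.

\section{Maps Between Classifying Spaces}

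A compact Lie group $P$ is $p$-toral if its identity component $P^0$ is a torus and $P/P^0$ is a $p$-group. Throughout, $G=U(n)$ with $n\geq 2$, $T$ is the diagonal torus, and $N$ is its normalizer. For a homomorphism $\rho$ into $U(r)$, let $K_\rho$ denote the centralizer of its image, which is a product of unitary groups. We use two known theorems.

\begin{theorem}
\label{sullivan} (Sullivan \cite{Su}) If $a$ is a positive integer prime to $n!$, there is a map $\psi^a:BG\rightarrow BG$ which induces multiplication by $a^i$ on $H^{2i}(BG;\Q)$ for all $i$.
\end{theorem}

\begin{theorem}
\label{dzn} (\cite{DZ}, \cite{No}; see \cite[Theorem 3.2]{JMO}) Let $P$ be $p$-toral.
\begin{enumerate}
\item Every map $BP\rightarrow BU(r)$ is homotopic to $B\rho$ for a homomorphism $\rho:P\rightarrow U(r)$.
\item The homotopy class of $B\rho$ as a map to the $p$-completion $BU(r)^\wedge_p$ determines $\rho$ up to conjugacy.
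\item The homomorphism $K_\rho\times P\rightarrow U(r)$ induces an equivalence of $(BK_\rho)^\wedge_p$ with the component of $B\rho$ in $\map(BP,BU(r)^\wedge_p)$.
\end{enumerate}
\end{theorem}

In particular a map $f:BG\rightarrow BU(r)$ determines a representation $\rho_f$ of $T$ with $f|_{BT}\simeq B\rho_f$.

\begin{corollary}
\label{weight} For every integer $k$ there is a map $f:BG\rightarrow BU(r)$, with $1\leq r\leq n^3$, and an integer $w\equiv k \pmod n$, such that $\rho_f(\lambda I)=\lambda^wI$ for all scalars $\lambda\in U(1)$.
\end{corollary}

\begin{proof}
Modulo an odd prime power every residue is a sum of two units, and modulo a power of $2$ every even residue is. Hence $k$ is a sum of two or three units of $\Z/n$. Represent these by positive integers $a_j$ prime to $n!$. Comparison of Chern classes shows that $\psi^a$ restricts on $T$ to the representation $t\mapsto t^a$. Let $f$ classify the tensor product of the bundles given by the $\psi^{a_j}$, and set $w=\sum a_j$.
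\end{proof}

\begin{definition}
\begin{enumerate}
\item A space is $R$-acyclic if it has the homology of a point with coefficients in $R$. In particular it is nonempty.
\item For a $W$-space $A$, we write $A_{hW}=EW\times_WA$ and $A^{hW}=\map(EW,A)^W$.
\item A $W$-complex is a $W$-CW complex. It has cell dimension at most $d$ if all its cells $W/H\times D^i$ have $i\leq d$.
\end{enumerate}
\end{definition}

\begin{notation}
For a prime $p$, let $N_p\subset N$ be the preimage of a Sylow $p$-subgroup of the symmetric group $N/T$. Let $\cT$ be the set of intersections of nonempty families of maximal tori of $G$. Let $\cP_p$ be the set of intersections of nonempty families of conjugates of $T$ and of $N_p$, and put $\cP=\bigcup_p\cP_p$. Finally $L=\operatorname{End}(\C^n)\otimes\operatorname{End}(\C^n)$, with $G$ acting by conjugation.
\end{notation}

The center of $G$ belongs to $\cT$ and is contained in every member of $\cP$.

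\begin{lemma}
\label{groups}
\begin{enumerate}
\item The members of $\cT$ are tori. Each $P\in\cP_p$ is $p$-toral, and $P^0\in\cT$.
\item Each $p$-toral subgroup $Q$ of $G$ lies in a smallest member $\overline{Q}$ of $\cP_p$. Every member of $\cP$ containing $Q$ contains $\overline{Q}$. If $Q$ is a torus then $\overline{Q}\in\cT$.
\item Each $P\in\cP$ is the pointwise stabilizer of $L^P$.
\end{enumerate}
\end{lemma}

\begin{proof}
An intersection of maximal tori is the unitary group of a commutative $*$-subalgebra of $\operatorname{End}(\C^n)$, so it is a torus. Write $P\in\cP_p$ as an intersection of conjugates $H_i$ of $T$ and $N_p$; finitely many suffice. Then $S=\bigcap H_i^0$ is in $\cT$, and $P/S$ embeds in the $p$-group $\prod H_i/H_i^0$. This proves (1).

Every $p$-toral subgroup lies in a conjugate of $N_p$ \cite[Appendix]{JMO}, and $\cP_p$ is closed under intersection, so $\overline{Q}$ exists. If $Q\subset P\in\cP_q$ with $q\neq p$, then $Q$ has trivial image in $P/P^0$. Since $P^0\in\cP_p$, we get $\overline{Q}\subset P^0$. If $Q$ is a torus then $Q\subset(\overline{Q})^0$, whence $\overline{Q}=(\overline{Q})^0$.

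For (3) it suffices to exhibit $T$ and $N_p$ as pointwise stabilizers of subsets of $L$. Let $e_i$ be the diagonal matrix units. For $T$ take the tensors $e_i\otimes I$. For $N_p$ take the tensors $\sum_{(i,j)\in O}e_i\otimes e_j$, where $O$ runs over the orbits of $N_p/T$ on ordered pairs. An element fixing all of them fixes $\sum e_i\otimes e_i$. It therefore preserves the algebra of diagonal matrices and lies in $N$, and its permutation preserves every $O$. Now $N_p/T$ is a product of iterated wreath products of cyclic groups of order $p$. Its orbits on pairs record its orbits on points, its nested systems of blocks, and the cyclic order on the $p$ subblocks of each block. A permutation preserving these data lies in $N_p/T$.
\end{proof}

\begin{remark}
\label{hfix} Let a finite group $\pi$ act on a connected simple space $A$ whose homotopy groups are uniquely divisible by $|\pi|$. Then $H^s(\pi;\pi_iA)=0$ for $s>0$. By obstruction theory $A^{h\pi}$ is nonempty and connected, and $\pi_i(A^{h\pi})=(\pi_iA)^\pi$.
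\end{remark}

\begin{notation}
Fix a map $f:BG\rightarrow BU(r)$. Let $B$ be the classifying $G$-space for complex $G$-vector bundles of rank $r$, so that
\[
B^H\simeq\coprod_\rho BK_\rho,
\]
where $\rho$ runs over the classes of $r$-dimensional representations of $H$. Put
\[
\widehat{B}=\map\Big(EG,\prod_qBU(r)^\wedge_q\Big),
\]
the product being over all primes. The Borel construction on the universal bundle gives a $G$-map $B\rightarrow\widehat{B}$, and $f$ gives a $G$-fixed point of $\widehat{B}$. Let $F$ be the homotopy fiber over this point. It is a $G$-space with a $G$-map to $B$.
\end{notation}

\begin{lemma}
\label{fiber} Let $P\in\cP_p$ and $\pi=P/P^0$.
\begin{enumerate}
\item $F^P$ is nonempty, connected and simple, and its homotopy groups are uniquely $p$-divisible. In particular they are $\Q$-vector spaces if $P\in\cT$.
\item The map $\pi_1(F^P)\rightarrow\pi_1(F^{P^0})^\pi$ is surjective.
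\end{enumerate}
\end{lemma}

\begin{proof}
Write $f|_{BP}\simeq B\rho$, and let $K$ and $K_0$ be the centralizers of $\rho(P)$ and $\rho(P^0)$. By Theorem \ref{dzn}, $BK$ is the only component of $B^P$ over the component of $f$ in $\widehat{B}^P$. The latter component is a product over the primes $q$. Its factor at $p$ is $(BK)^\wedge_p$. Since $\map(BP,-)=\map(BP^0,-)^{h\pi}$ and $P^0$ is $q$-toral for every $q$, Theorem \ref{dzn} and Remark \ref{hfix} identify its factor at $q\neq p$ with $((BK_0)^\wedge_q)^{h\pi}$.

Thus $F^P$ is the homotopy fiber of a map of simply connected spaces, so it is connected and simple. On homotopy groups that map is
\[
\pi_i(BK)\longrightarrow\big(\pi_i(BK)\otimes\Z_p\big)\times\prod_{q\neq p}\big(\pi_i(BK_0)\otimes\Z_q\big)^\pi.
\]
As $\pi_i(BK)$ is finitely generated, this homomorphism induces isomorphisms on the kernel and on the cokernel of multiplication by $p$. Its own kernel and cokernel are therefore uniquely $p$-divisible. The exact homotopy sequence gives (1).

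Put $\Lambda=\pi_2(BK_0)$. The first Chern classes of the isotypic subbundles identify $\Lambda$ with the free abelian group on the distinct characters $\chi$ of $P^0$ occurring in $\rho$, and $\pi$ permutes this basis. In the same way $\pi_2(BK)$ is free on the distinct irreducible constituents $\sigma$ of $\rho$. The generator $\sigma$ maps to $\sum_\chi m_\chi\chi$, where $m_\chi$ is the multiplicity of $\chi$ in $\sigma$. By Clifford's theorem this is a positive multiple of an orbit sum, and every orbit occurs. Hence the image of $\pi_2(BK)$ contains $c\Lambda^\pi$ for some integer $c>0$.

It follows that the image of $\pi_2(\widehat{B}^P)$ in $\pi_2(\widehat{B}^{P^0})=\Lambda\otimes\widehat{\Z}$ contains $c\Lambda^\pi\otimes\widehat{\Z}$. On the other hand,
\[
\pi_1(F^{P^0})^\pi=\big(\Lambda\otimes(\widehat{\Z}/\Z)\big)^\pi=\Lambda^\pi\otimes(\widehat{\Z}/\Z),
\]
and $c\Lambda^\pi\otimes\widehat{\Z}$ maps onto this group because $\widehat{\Z}/\Z$ is divisible. Naturality of the boundary map gives (2).
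\end{proof}

It remains to remove the rational homotopy from the fixed sets of tori.

\begin{proposition}
\label{infinite} There is a $G$-complex $Y$ with a $G$-map $Y\rightarrow F$ such that $Y^S$ is contractible for all $S\in\cT$, and $Y^P$ is $\F_p$-acyclic for all $p$ and all $P\in\cP_p$.
\end{proposition}

\begin{proof}
Let $\mathcal{O}_{\cP}$ be the topological category of orbits $G/P$, $P\in\cP$. By Elmendorf's theorem \cite{El}, in the form of \cite{Ste}, taking fixed sets identifies the homotopy theory of $G$-complexes with isotropy groups in $\cP$ with that of presheaves of spaces on $\mathcal{O}_{\cP}$. We construct $Y$ as a presheaf. All mapping spaces and limits are taken in the homotopy sense.

Let $j:\mathcal{O}_{\cT}\rightarrow\mathcal{O}_{\cP}$ be the inclusion of the full subcategory of orbits $G/S$, $S\in\cT$. Let $J=j_*j^*F$ be the right Kan extension of the restriction of $F$. Suppose that $H$ is a closed subgroup with $H^0\in\cT$. For $S\in\cT$, the map $(G/H^0)^S\rightarrow(G/H)^S$ is a principal $H/H^0$-covering, because $S$ is connected. Since $G/H^0$ is representable on $\mathcal{O}_{\cT}$, we obtain
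\begin{equation}
\label{kan}\map\big(j^*(G/H),j^*F\big)\simeq(F^{H^0})^{h(H/H^0)}.
\end{equation}
For $H=P\in\cP$ this computes $J(P)$.

We claim that there is a map $*\rightarrow J$ from the terminal presheaf. For $S\in\cT$, the space $(G/N)^S$ is the space of maximal tori of the connected group $C_G(S)$, and is therefore $\Q$-acyclic. Thus $j^*(G/N)\rightarrow*$ is objectwise a rational homology equivalence. By Lemma \ref{fiber}, each value of $j^*F$ is a simple rational space, hence is local with respect to such equivalences. A mapping space of presheaves is a limit of mapping spaces between their values. Consequently
\[
\map(*,J)\simeq\map(*,j^*F)\simeq\map\big(j^*(G/N),j^*F\big)\simeq(F^T)^{h(N/T)},
\]
which is nonempty by Remark \ref{hfix}.

Choose such a map, and let $Y$ be the homotopy fiber of the unit $F\rightarrow J$ over it. For $S\in\cT$ the map $F^S\rightarrow J(S)$ is an equivalence, so $Y^S$ is contractible. Let $P\in\cP_p$. By (\ref{kan}) and Remark \ref{hfix}, $J(P)$ is connected and its homotopy groups are the $\Q$-vector spaces $\pi_i(F^{P^0})^{P/P^0}$. Lemma \ref{fiber}(2) shows that $Y^P$ is connected. It is nilpotent, being the fiber of a map with simple source. By Lemma \ref{fiber}(1) its homotopy groups are uniquely $p$-divisible. Its reduced integral homology groups are then $\Z[1/p]$-modules, so it is $\F_p$-acyclic.
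\end{proof}

\section{The Group Action}

In the next two lemmas $W$ is a compact Lie group, $\Gamma=W/W^0$, and $e\geq1$. We consider a $W$-space $A$ which, for every closed subgroup $Q$ of $W$, has the $Q$-homotopy type of a $Q$-complex of cell dimension at most $e$. We assume that one of the following holds.

\begin{enumerate}
\item[i)] $R=\F_p$, and $A^C$ is $\F_p$-acyclic for every nontrivial finite $p$-subgroup $C$ of $W$.
\item[ii)] $R=\Z$, the condition on fixed sets in i) holds for every prime $p$, and $A^C$ is $\Q$-acyclic for every nontrivial torus $C$ in $W$.
\end{enumerate}

Relative homology of a map is formed with its mapping cylinder.

\begin{lemma}
\label{smith} $H_i(BW,A_{hW};D)=0$ for all $i>e+1$ and all $R\Gamma$-modules $D$.
\end{lemma}

\begin{proof}
For $Q\subset W$ write $h_i(Q;D)=H_i(BQ,A_{hQ};D)$. Throughout the proof $i>e+1$. The group $h_i(Q;D)$ vanishes if $Q$ is trivial.

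Let $Q$ be a nontrivial finite $p$-group, and let $A^s$ be the union of the $A^C$ over the nontrivial subgroups $C$ of $Q$. Any intersection of these sets is again one of them, so $A^s$ is $\F_p$-acyclic by Mayer--Vietoris. Hence
\[
h_i(Q;\F_p)\cong H_{i-1}(A_{hQ},A^s_{hQ};\F_p)=0,
\]
since the cells outside $A^s$ are free. Every $\F_pQ$-module has a finite filtration with trivial subquotients, so $h_i(Q;D)=0$ for all $\F_p\Gamma$-modules $D$.

Let $W_p$ be a maximal $p$-toral subgroup of $W$. It contains an increasing sequence of finite $p$-groups $Q_l$, defined for large $l$, which meet every component of $W_p$ and meet $W_p^0$ in its $p^l$-torsion subgroup. The spaces $W_p/Q_l$ are tori, and the maps between them vanish on reduced mod $p$ homology. By the Serre spectral sequence,
\[
h_i(W_p;D)=\varinjlim h_i(Q_l;D)=0.
\]
The Euler characteristic of $W/W_p$ is prime to $p$, so the Becker--Gottlieb transfer \cite{BG} shows that $h_i(W_p;D)\rightarrow h_i(W;D)$ is onto. This settles case i).

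In case ii), let $Q$ be a maximal torus of $W$. If it is nontrivial, repeat the first argument with rational coefficients and with $C$ running over the nontrivial subtori. The cells outside $A^s$ now have finite isotropy groups, so $h_i(Q;\Q)=0$. Since $W/Q$ has nonzero Euler characteristic, $h_i(W;D)=0$ for all $\Q\Gamma$-modules $D$. Case i), together with extensions and direct limits, gives the same for torsion modules. For arbitrary $D$ use the exact sequence
\[
0\rightarrow D_{\rm tors}\rightarrow D\rightarrow D\otimes\Q\rightarrow D\otimes\Q/\Z\rightarrow0.
\]
\end{proof}

\begin{lemma}
\label{cells} Let $A\rightarrow Z$ be a $W$-map to an $R$-acyclic space. Then one can attach free cells $W\times D^i$ with $i\leq e+3$ to $A$, and extend the map over them, so that the resulting space $A'$ is $R$-acyclic. If $Z$ is simply connected, so is $A'$.
\end{lemma}

\begin{proof}
Attaching a free cell to $A$ over $Z$ amounts to attaching an ordinary cell to $A_{hW}$ over $Z_{hW}$. Also $Z_{hW}\rightarrow BW$ is a homology isomorphism with coefficients in any $R\Gamma$-module $D$, so Lemma \ref{smith} applies to the pair $(Z_{hW},A_{hW})$.

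Put $s=e+1\geq2$, and attach free cells of dimension at most $s$ to obtain an $s$-connected map $A_1\rightarrow Z$. Then $H_i(Z_{hW},(A_1)_{hW};D)$ vanishes for $i\leq s$ by connectivity. It vanishes for $i\geq s+2$ by Lemma \ref{smith} and the exact sequence of the triple. Since this holds for all $D$, the module
\[
D_1=H_{s+1}(Z_{hW},(A_1)_{hW};R\Gamma)
\]
is flat. It has projective dimension at most one. Indeed, flat $\F_p\Gamma$-modules are projective, while flat $\Z\Gamma$-modules are cohomologically trivial and so have projective dimension at most one by Rim's theorem \cite[VI.8]{Br}.

Attach free $(s+1)$-cells to obtain an $(s+1)$-connected map $A_2\rightarrow Z$. The relative homology with coefficients in $R\Gamma$ is now a single module $D_2$, in degree $s+2$. It is the kernel of a surjection from a free module to $D_1$, hence is projective. Attaching further $(s+1)$-cells trivially, and mapping them trivially, adds a free summand to $D_2$. By the Eilenberg swindle we may thus assume that $D_2$ is free.

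The relative Hurewicz map $\pi_{s+2}(Z,A_2)\rightarrow D_2$ is onto. Attach free $(s+2)$-cells along lifts of a basis, and call the result $A'$. Then
\[
H_*(Z_{hW^0},A'_{hW^0};R)=H_*(Z_{hW},A'_{hW};R\Gamma)=0.
\]
The Serre spectral sequence of the principal $W^0$-bundle over this pair gives $H_*(Z,A';R)=0$. Finally $A'\rightarrow Z$ is $2$-connected, which gives the last assertion.
\end{proof}

\begin{proposition}
\label{finite} There is a contractible $G$-complex $X$ of cell dimension at most $n^4(n^2+3)$, with isotropy groups in $\cP$ and with $X^T\neq\emptyset$, which admits a $G$-map to $F$.
\end{proposition}

\begin{proof}
For $P\in\cP$ put $\ell(P)=\dim_{\C}L^P$. Then $1\leq\ell(P)\leq n^4$, and $P\subsetneq P'$ implies $\ell(P')<\ell(P)$ by Lemma \ref{groups}(3). Let $Y$ be as in Proposition \ref{infinite}. Starting with $X_0=\emptyset$, we construct $G$-complexes $X_l$, with $G$-maps to $Y$, such that

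\begin{enumerate}
\item the isotropy groups of $X_l$ are in $\cP$, and its cell dimension is at most $l(n^2+3)$;
\item if $\ell(P)\leq l$, then $X_l^P$ is $\F_p$-acyclic for $P\in\cP_p$, and contractible for $P\in\cT$.
\end{enumerate}

Suppose that $X_{l-1}$ is given and $\ell(P)=l$. Put $W=N_G(P)/P$ and $A=X_{l-1}^P$. The space $A$ is built from pieces $(G/H)^P\times D^i$, and $(G/H)^P$ is a compact smooth $W$-manifold of dimension at most $n^2$. By equivariant triangulation \cite{Il}, the dimension hypothesis of the two lemmas holds with
\[
e=(l-1)(n^2+3)+n^2.
\]

Suppose that $P\in\cP_p$, and let $C$ be a nontrivial finite $p$-subgroup of $W$. Its preimage $Q$ in $G$ is $p$-toral and strictly contains $P$. By Lemma \ref{groups}(2),
\[
A^C=X_{l-1}^Q=X_{l-1}^{\overline{Q}},\qquad\ell(\overline{Q})<l,
\]
so $A^C$ is $\F_p$-acyclic. Thus i) holds. If $P\in\cT$, this applies to every $p$. In that case the preimage $Q$ of a nontrivial torus $C\subset W$ is a torus, so $\overline{Q}\in\cT$ and $A^C$ is contractible. Thus ii) holds.

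Apply Lemma \ref{cells} to $A\rightarrow Y^P$, with $R=\Z$ if $P\in\cT$, and with $R=\F_p$ if $P/P^0$ is a nontrivial $p$-group. For each cell $W\times D^i$ obtained, attach the corresponding cell $G/P\times D^i$ to $X_{l-1}$. The map to $Y$ extends, and the $P$-fixed set becomes $A'$. Do this for one $P$ in each conjugacy class with $\ell(P)=l$. A cell of type $G/P$ has no point fixed by a member $P'$ of $\cP$ with $\ell(P')\leq l$, unless $P'$ is conjugate to $P$. Hence the other fixed sets in (2) are unaffected. After cellular approximation of the attaching maps we have $X_l$.

Let $X=X_{n^4}$. The center of $G$ acts trivially on $X$ and belongs to $\cT$, so $X$ is contractible by (2). So is $X^T$.
\end{proof}

\begin{lemma}
\label{manifold} Let $X$ be a contractible $G$-complex of cell dimension at most $d$, with isotropy groups in $\cP$. Let $E$ be a $G$-vector bundle over $X$, and let $x\in X^T$. Then there is a contractible smooth $G$-manifold $M$ without boundary, on which the center of $G$ acts trivially, with
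\[
0<\dim M\leq4(d+1)(n^8+1),
\]
and a smooth $G$-vector bundle over $M$ whose fiber at some $T$-fixed point is the $T$-module $E_x$.
\end{lemma}

\begin{proof}
By Lemma \ref{groups}(3), each $P\in\cP$ is the isotropy group of a vector $v_P\in L^{\oplus n^4}$, namely a list of vectors spanning $L^P$. Put
\[
V=\R^{2d+1}\oplus\big(L^{\oplus n^4}\big)^{\oplus(d+1)}.
\]
Every finite $G$-subcomplex $C$ of $X$ embeds equivariantly in $V$. To see this, embed $C/G$ in $\R^{2d+1}$. For $0\leq i\leq d$, map the $i$-skeleton of $C$ to $L^{\oplus n^4}$ by zero on the lower cells and by
\[
(gP,z)\mapsto(1-|z|)\,gv_P
\]
on each cell $G/P\times D^i$. Extend this map equivariantly to $C$. The first coordinate separates orbits, and the others separate the points of each orbit.

Since $X$ is contractible, there are finite $G$-subcomplexes $x\in C_1\subset C_2\subset\cdots$ such that each inclusion is nonequivariantly null homotopic. Embed each $C_j$ in $V$. A finite $G$-complex is a $G$-ANR \cite[5.2]{tD}, so there is an equivariant retraction $U_j\rightarrow C_j$ from an invariant open neighborhood. Choose a smooth $G$-map $g_j:U_j\rightarrow U_{j+1}$ which is $G$-homotopic to
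\[
U_j\rightarrow C_j\subset C_{j+1}\subset U_{j+1}.
\]
Choose also a smooth invariant function $\varepsilon_j>0$ on $U_j$ such that the ball of radius $\varepsilon_j(u)$ about $g_j(u)$ lies in $U_{j+1}$. Then
\[
\iota_j:U_j\times V\rightarrow U_{j+1}\times V,\qquad(u,v)\mapsto\Big(g_j(u)+\frac{\varepsilon_j(u)\,v}{\sqrt{1+|v|^2}},\ u\Big)
\]
is a smooth equivariant open embedding, $G$-homotopic to $(u,v)\mapsto(g_j(u),0)$.

Let $M$ be the increasing union of the $U_j\times V$ along the $\iota_j$. It is a smooth $G$-manifold of dimension $2\dim V$, and the center of $G$ acts trivially on it. It is contractible because each $\iota_j$ is null homotopic. Let $E_j$ be the pullback of $E$ under $U_j\times V\rightarrow C_j$, with a compatible smooth structure. Homotopy invariance gives equivariant isomorphisms $E_j\cong\iota_j^*E_{j+1}$, which may be taken smooth. The union of the $E_j$ is the required bundle; its fiber at $(x,0)\in U_1\times V$ is $E_x$.
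\end{proof}

Apply Lemma \ref{manifold} to the complex $X$ of Proposition \ref{finite} and the bundle classified by $X\rightarrow F\rightarrow B$. The image of $F^T$ lies in the component of $B^T$ belonging to $\rho_f$, so $E_x\cong\rho_f$. With $d=n^4(n^2+3)$ and $n\geq2$ we have $d+1\leq2n^6$, and hence $4(d+1)(n^8+1)\leq10n^{14}$. We have proved the following.

\begin{theorem}
\label{main} Let $n\geq2$ and let $f:BU(n)\rightarrow BU(r)$ be any map. There exist
\begin{enumerate}
\item a contractible smooth $U(n)$-manifold $M$ without boundary, with $0<\dim M\leq10n^{14}$, on which the scalars act trivially, and
\item a smooth complex $U(n)$-vector bundle $E$ of rank $r$ over $M$, whose fiber at some $T$-fixed point is $\rho_f$.
\end{enumerate}
\end{theorem}

\section{Examples}

\begin{example}
Let $n\geq2$, let $k$ divide $n$, and put $m=11n^{14}$. Then $SU(n)/\mu_k$ acts smoothly and effectively on $\R^m$. If $n=2k$, every faithful real or complex representation of this group has dimension at least $\binom{2k}{k}$, which exceeds $m$ for $k\geq51$.
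\end{example}

\begin{proof}
Take $f$ and $w$ from Corollary \ref{weight}, and $E\rightarrow M$ from Theorem \ref{main}. Let $SU(n)$ act diagonally on $E\times\mathfrak{su}(n)$, by the adjoint representation on the second factor. This is a product of two contractible open manifolds of positive dimension, and its dimension is at least five. By Stallings' theorem \cite{Sta} such a product is diffeomorphic to a Euclidean space. Its dimension is at most
\[
10n^{14}+2n^3+n^2\leq m,
\]
and we multiply by a trivial representation to reach $m$.

An element of the kernel acts trivially on $\mathfrak{su}(n)$, so it is a scalar $\zeta\in\mu_n$. The scalars act trivially on the connected manifold $M$, so their representation on the fibers of $E$ is the same at all points. Thus $\zeta$ acts on every fiber by $\zeta^w=\zeta^k$. The kernel is therefore exactly $\mu_k$.

Now let $n=2k$. After complexification, a faithful representation of $SU(2k)/\mu_k$ has an irreducible constituent on which the center acts nontrivially. On this constituent $\zeta\in\mu_{2k}$ acts by $\zeta^k$. Its highest weight is then congruent, modulo the root lattice, to the highest weight $\omega_k$ of $\bigwedge^k\C^{2k}$. The minuscule weight $\omega_k$ is the least dominant weight in its class, so it occurs in the constituent \cite[\S13, \S21]{Hu}. Its Weyl orbit has $\binom{2k}{k}$ elements, which gives the bound.

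Finally,
\[
\binom{102}{51}>3\cdot10^{29}>11\cdot102^{14}.
\]
When $k\geq51$ is increased by one, $\binom{2k}{k}$ is multiplied by more than $3$ and $(2k)^{14}$ by less than $2$.
\end{proof}

\begin{remark}
Among simple groups, a gap larger than polynomial occurs only for quotients of $SU(n)$. Let a compact connected simple group $H$ of rank $l$ act smoothly and effectively on $\R^m$. By Smith theory a maximal torus has a nonempty connected fixed set, so its tangent representation is faithful and Weyl invariant. In particular $2l\leq m$. If $H$ is exceptional, or a quotient of a special orthogonal or symplectic group, it has a faithful representation of dimension bounded by a constant times $l^2$. If $H$ is a spin or half-spin group, some tangent weight has all its coordinates in $\frac{1}{2}+\Z$. The Weyl orbit of that weight gives $m\geq2^{l-1}$, while $H$ has a faithful representation of dimension bounded by a constant times $2^l$. In all these cases $H$ embeds in $O(cm^2)$ for an absolute constant $c$.
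\end{remark}

\end{document}
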